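\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MC}{\mathcal C}
\newcommand{\MH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\ab}{\mathbf a}
\newcommand{\db}{\mathbf d}
\newcommand{\eb}{\mathbf e}
\newcommand{\gb}{\mathbf g}
\newcommand{\pb}{\mathbf p}
\newcommand{\qb}{\mathbf q}
\newcommand{\ub}{\mathbf u}
\newcommand{\wb}{\mathbf w}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Hypergraph encodings of toric ideals by even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

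\begin{abstract}
Petrovi\'c, Thoma and Vladoiu proved that the kernel, the Graver basis and the circuits of any integer matrix are encoded by a hypergraph whose edges have at most three vertices and whose toric ideal is strongly robust. We give a short proof that works directly from the definitions and needs no theory of bouquets or sunflowers. The hypergraph has one even cycle for each column of the matrix, and it is $3$-uniform and $3$-partite. We also give direct proofs of their universality results and of their polarization theorem for positively graded toric ideals.
\end{abstract}
\maketitle

\section*{Introduction}

The toric ideal of a hypergraph records the integer relations among the columns of its incidence matrix. For graphs the primitive relations have a very restricted shape \cite{RTT}. Edges of size three change the picture completely, as De Loera and Onn showed for transportation polytopes \cite{DO1} and for Markov bases of three-way tables \cite{DO2}. Petrovi\'c, Thoma and Vladoiu \cite[Theorem 3.2]{PTV2} then proved that the entire Graver basis of any integer matrix can be encoded by an \emph{almost $3$-uniform} hypergraph, one whose largest edges have three vertices.

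The purpose of this note is to give a short and self-contained proof of that theorem. The proof yields slightly more, since every edge has exactly three vertices.

\smallskip
\noindent\textbf{Theorem 1} [Theorem~\ref{main}: Encoding by even cycles].
\textit{For every integer matrix $A$ there are a $3$-uniform, $3$-partite hypergraph $\MH$ with strongly robust toric ideal and an isomorphism $\Ker_\ZZ(A)\to\Ker_\ZZ(\MH)$ that maps the Graver basis onto the Graver basis, maps the circuits onto the circuits, and does not decrease the $1$-norm.}
\smallskip

The only earlier proof that we know is the original one. It rests on the theory of bouquets, introduced in \cite{PTV1} and developed further in \cite{KTV,CKM}. Each nonzero entry of $A$ is replaced by one of two kinds of sunflower, according to its sign, and the sunflowers of a column are joined by a matching. The resulting pieces are recognized as bouquets with bases and then, through the Gale transform, as free or mixed subbouquets \cite[Theorems 2.10 and 2.3]{PTV2}. The conclusion is drawn from two results of \cite{PTV1}: the bouquet correspondence (Theorems 1.9 and 1.11 there) and a criterion for strong robustness (Corollary 4.4), which is in turn derived from a theorem on $S$-Lawrence ideals.

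We replace this chain by two observations. First, after one redundant row is added, every column of $A$ is an alternating sum of unit vectors. Writing this sum around an even cycle gives a hypergraph whose kernel is visibly that of $A$, with each coordinate $u_j$ replaced by $u_j,-u_j,\dots,u_j,-u_j$. Second, the negative part of such a vector is a cyclic shift of its positive part, and strong robustness follows in a few lines.

The ingredients have precedents. The cycles are a homogeneous version of the device with which De Loera and Onn represent a polytope by three-way tables with prescribed plane sums and forbidden entries \cite[Section 3]{DO1}. There, copies of a variable alternate with copies of its complement, and a slack plane plays the role of our additional row. Alternating cycles are also implicit in the hypergraph of \cite{PTV2}; see Remark~\ref{comparison}. The argument for strong robustness is essentially the classical one for Lawrence liftings \cite[Theorem 7.1]{St}, and the link between this property and vertices of degree two appears in \cite[Proposition 4.5]{GP} and \cite[Remark 2.6]{PTV2}. Our contribution is to notice that these two ideas suffice for the whole theorem. None of the results just mentioned is used in the proof.

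Both universality results of \cite{PTV2} follow by applying Theorem 1 to a block diagonal matrix (Corollary~\ref{universal}). The second main theorem of that paper \cite[Theorem 4.2]{PTV2} also has a direct proof, in which coordinates are repeated without changes of sign.

\smallskip
\noindent\textbf{Theorem 2} [Theorem~\ref{polar}: Polarization of positively graded toric ideals].
\textit{For every positively graded toric ideal $I_A$ there is a hypergraph $\MH$ whose Graver basis, circuits, indispensable binomials, minimal Markov bases and reduced Gr\"obner bases correspond bijectively to those of $A$. The minimal graded free resolutions of $I_A$ and $I_\MH$ are obtained from each other by substitution of variables.}
\smallskip

Section~\ref{sec:prelim} fixes the terminology and proves the one standard fact about Graver bases that we need. Theorems 1 and 2 are proved in Sections~\ref{sec:cycles} and~\ref{sec:polar}, which are independent of each other.

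\section{Preliminaries on Graver bases}\label{sec:prelim}

Fix a field $K$ and a matrix $A=[\ab_1,\dots,\ab_n]\in\ZZ^{m\times n}$. For $\ub\in\ZZ^n$, with positive and negative parts $\ub^+,\ub^-\in\NN^n$, put $f_\ub=x^{\ub^+}-x^{\ub^-}$. The \emph{toric ideal} of $A$ is
\[
I_A=(f_\ub:\ \ub\in\Ker_\ZZ(A))\subset K[x_1,\dots,x_n].
\]
Write $\wb\sqsubseteq\ub$ if $\wb^+\le\ub^+$ and $\wb^-\le\ub^-$, that is, if each $w_j$ lies between $0$ and $u_j$. The \emph{Graver basis} $\Gr(A)$ is the set of $\sqsubseteq$-minimal elements of $\Ker_\ZZ(A)\setminus\{\mathbf 0\}$; it is finite by Dickson's lemma. The set $\MC(A)$ of \emph{circuits} consists of the elements of $\Ker_\ZZ(A)\setminus\{\mathbf 0\}$ whose support is minimal under inclusion and whose coordinates have greatest common divisor $1$.

A \emph{Markov basis} is a set of nonzero kernel vectors whose binomials generate $I_A$. When comparing bases we identify $\ub$ with $f_\ub$ and do not distinguish $\ub$ from $-\ub$. An element is \emph{indispensable} if it lies in every Markov basis. The ideal $I_A$ is \emph{strongly robust} if every minimal Markov basis and every reduced Gr\"obner basis equals $\Gr(A)$. In that case the universal Gr\"obner basis and the set of indispensable elements equal $\Gr(A)$ too.

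For a hypergraph $\MH$, all of these notions refer to its vertex-edge incidence matrix. Thus $\Ker_\ZZ(\MH)$ consists of the integer weightings of the edges that sum to zero at every vertex. A $3$-uniform hypergraph is \emph{$3$-partite} if its vertices can be split into three classes so that every edge meets each class.

The following fact is well known; see \cite[Lemma 4.6]{St}.

\begin{Lemma}\label{graver}
The binomials $f_\gb$ with $\gb\in\Gr(A)$ form a Gr\"obner basis of $I_A$ for every monomial order. In particular, they generate $I_A$.
\end{Lemma}

\begin{proof}
Let $x^\pb$ be the leading monomial of a nonzero $f\in I_A$. The substitution $x_j\mapsto t^{\ab_j}$ sends $I_A$ to zero, so $f$ contains a monomial $x^\qb<x^\pb$ with $A\qb=A\pb$. By induction on the $1$-norm, $\pb-\qb$ is a sum of elements $\gb_i\in\Gr(A)$ with $\gb_i\sqsubseteq\pb-\qb$. Since $x^\pb\prod_i x^{\gb_i^-}=x^\qb\prod_i x^{\gb_i^+}$, we have $x^{\gb_i^+}>x^{\gb_i^-}$ for some $i$. The leading monomial of this $f_{\gb_i}$ divides $x^\pb$, because $\gb_i^+\le(\pb-\qb)^+\le\pb$.
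\end{proof}

\section{Even cycles encode all toric ideals}\label{sec:cycles}

We first carry out the construction for the matrix of \cite[Example 3.1]{PTV2}. Throughout, $\eb_i$ is the $i$-th unit vector.

\begin{Example}\label{ex:cycles}
To that matrix, shown in the first two rows below, we append a row that makes all column sums zero. Each column is then an alternating sum of unit vectors:
\[
\left(\begin{array}{rrrr}
-1&-1&2&2\\ -2&2&-1&0\\ \hline 3&-1&-1&-2
\end{array}\right),
\qquad
\begin{aligned}
\ab_1&=\eb_3-\eb_1+\eb_3-\eb_2+\eb_3-\eb_2,\\
\ab_2&=\eb_2-\eb_1+\eb_2-\eb_3,\\
\ab_3&=\eb_1-\eb_2+\eb_1-\eb_3,\\
\ab_4&=\eb_1-\eb_3+\eb_1-\eb_3.
\end{aligned}
\]
Write the four sums around four disjoint cycles, one term on each edge, as in Figure~\ref{fig:cycles}. Take three more vertices $v_1,v_2,v_3$, and add $v_i$ to every edge that carries $\pm\eb_i$. The result is a $3$-uniform hypergraph with $21$ vertices and $18$ edges. The kernel vector $(1,3,4,-2)$ of the matrix becomes the edge weighting
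\[
(1,-1,1,-1,1,-1\mid 3,-3,3,-3\mid 4,-4,4,-4\mid -2,2,-2,2).
\]
\end{Example}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \ang/\lab in {0/1,120/2,240/2}{
  \draw[thick] (\ang:1)--({\ang+60}:1);
  \draw[thick,dashed] ({\ang+60}:1)--({\ang+120}:1);
  \fill (\ang:1) circle (2pt);
  \fill ({\ang+60}:1) circle (2pt);
  \node at ({\ang+30}:1.22) {$v_3$};
  \node at ({\ang+90}:1.22) {$v_{\lab}$};
}
\foreach \pos/\la/\lb/\lc in {3.4/2/1/3,6.7/1/2/3,10/1/3/3}{
  \begin{scope}[shift={(\pos,0)}]
  \draw[thick] (-0.7,0.7)--(0.7,0.7) (-0.7,-0.7)--(0.7,-0.7);
  \draw[thick,dashed] (0.7,0.7)--(0.7,-0.7) (-0.7,0.7)--(-0.7,-0.7);
  \fill (0.7,0.7) circle (2pt) (0.7,-0.7) circle (2pt)
        (-0.7,0.7) circle (2pt) (-0.7,-0.7) circle (2pt);
  \node at (0,1) {$v_{\la}$};
  \node at (0,-1) {$v_{\la}$};
  \node at (1.08,0) {$v_{\lb}$};
  \node at (-1.08,0) {$v_{\lc}$};
  \end{scope}
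}
\end{tikzpicture}
\caption{Solid edges are positive terms and dashed edges are negative terms. Each edge is labeled by its third vertex.}
\label{fig:cycles}
\end{figure}

\begin{Theorem}\label{main}
For every $A\in\ZZ^{m\times n}$ there are a $3$-uniform, $3$-partite hypergraph $\MH$ and a linear map $B$ on $\ZZ^n$ such that:
\begin{enumerate}
\item $B$ maps $\Ker_\ZZ(A)$, $\Gr(A)$ and $\MC(A)$ bijectively onto $\Ker_\ZZ(\MH)$, $\Gr(\MH)$ and $\MC(\MH)$, respectively;
\item $|\ub|_1\le|B(\ub)|_1$ for all $\ub\in\ZZ^n$;
\item $I_\MH$ is strongly robust.
\end{enumerate}
\end{Theorem}

\begin{proof}
Appending the negative of the sum of the rows does not change the kernel, so we may assume that every column of $A$ sums to zero. Padding with $\eb_1-\eb_1$ if necessary, write
\[
\ab_j=\sum_{k=0}^{\ell_j-1}(-1)^k\,\eb_{r(j,k)}\qquad\text{with $\ell_j\ge4$ even.}
\]
Let $\MH$ have the vertices $v_1,\dots,v_m$ and $z_{j,k}$, and the edges
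\[
E_{j,k}=\{z_{j,k},\ z_{j,k+1},\ v_{r(j,k)}\}\qquad(1\le j\le n,\ \ k\in\ZZ/\ell_j\ZZ).
\]
These edges are distinct, and each contains one $v_i$, one $z_{j,k}$ with $k$ even and one with $k$ odd. Define the injective map $B$ by $B(\ub)_{j,k}=(-1)^ku_j$.

Let $\wb=(w_{j,k})$ be an integer weighting of the edges. Its sum at $z_{j,k}$ is $w_{j,k-1}+w_{j,k}$, and all these sums vanish if and only if $\wb=B(\ub)$ for some $\ub\in\ZZ^n$. In that case its sums at $v_1,\dots,v_m$ form the vector
\[
\sum_{j,k}(-1)^ku_j\,\eb_{r(j,k)}=\sum_j u_j\ab_j=A\ub.
\]
Hence $\Ker_\ZZ(\MH)=B(\Ker_\ZZ(A))$. The map $B$ only repeats coordinates and changes their signs. It therefore preserves and reflects both $\sqsubseteq$ and inclusion of supports, preserves the greatest common divisor of the coordinates, and does not decrease the $1$-norm. This proves (1) and (2).

For (3), let $\gb\in\Gr(\MH)$ and $\mathbf 0\ne\wb\in\Ker_\ZZ(\MH)$. We claim that
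\begin{equation}\label{key}
\text{if a monomial of $f_\wb$ divides a monomial of $f_\gb$, then $\wb=\pm\gb$.}\tag{$*$}
\end{equation}
Indeed, after changing the sign of $\wb$ or $\gb$ if necessary, the hypothesis reads $\wb^+\le\gb^+$. Then
\[
w^-_{j,k}=w^+_{j,k+1}\le g^+_{j,k+1}=g^-_{j,k}\qquad\text{for all $j,k$},
\]
so $\wb\sqsubseteq\gb$, and $\wb=\gb$ by minimality.

By Lemma~\ref{graver}, $\Gr(\MH)$ is a Markov basis, and a Gr\"obner basis for every monomial order. By \eqref{key} this Gr\"obner basis is reduced, once we keep the monic member of each pair $\pm f_\gb$. Finally, let $\MM$ be any Markov basis and let $\gb\in\Gr(\MH)$. Since $f_\gb$ is a polynomial combination of the $f_\wb$ with $\wb\in\MM$, a monomial of one of them divides $x^{\gb^+}$. By \eqref{key}, $\MM$ contains $\gb$ or $-\gb$. Thus $\Gr(\MH)$ is the only minimal Markov basis.
\end{proof}

\begin{Remark}\label{comparison}
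In the hypergraph of \cite{PTV2}, the three-vertex petals and the matching edges of a column also alternate around a cycle. However, no $v_i$ is placed on a matching edge. A negative entry $a_{ij}$ is instead produced by an auxiliary vertex and an additional edge, which carries the weight $a_{ij}u_j$. Using both parity classes of the cycle removes this case distinction, and leaves a kernel that is just the Lawrence lattice $\{(\ub,-\ub):A\ub=\mathbf 0\}$ with repeated coordinates. Zero rows and zero columns, which are set aside in \cite[Theorem 3.2]{PTV2}, need no separate treatment.
\end{Remark}

The next statement contains \cite[Corollary 3.3]{PTV2}, and its case $s=1$ gives \cite[Corollary 3.4]{PTV2}. The original derivation passes through unimodular and generalized Lawrence matrices.

\begin{Corollary}\label{universal}
Let $\db_1,\dots,\db_s\in\ZZ^m$. There is a $3$-uniform hypergraph with strongly robust toric ideal whose minimal Markov basis consists of $s$ vectors, the $i$-th of which restricts to $\db_i$ on suitable coordinates.
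\end{Corollary}

\begin{proof}
Let $A$ be block diagonal with blocks $(\db_i\mid-\mathrm{Id}_m)$, and let $\ub_i$ be the vector that equals $(1,\db_i)$ on the $i$-th block and zero elsewhere. The $\ub_i$ form a basis of $\Ker_\ZZ(A)$ and have disjoint supports, so $\Gr(A)=\{\pm\ub_1,\dots,\pm\ub_s\}$. By Theorem~\ref{main}, the minimal Markov basis of $\MH$ is $\{B(\ub_1),\dots,B(\ub_s)\}$. The restriction of $B(\ub_i)$ to the edges $E_{j,0}$ is $\ub_i$.
\end{proof}

\section{Polarizing positively graded toric ideals}\label{sec:polar}

In this section $I_A$ is \emph{positively graded}, meaning that $\Ker_\ZZ(A)\cap\NN^n=\{\mathbf 0\}$. As in \cite[Section 4]{PTV2}, we replace each column by a block of $0/1$ columns, and we force equal weights within a block by means of rows that differ by a transposition. Where \cite{PTV2} selects and arranges particular rows, we take all of them, so that the kernel can be read off by symmetry. The transfer of bases and resolutions is an instance of \cite[Theorems 3.7 and 3.11]{PTV1}; see also \cite[Section 2]{KTV}. We prove it here using a retraction and the standard flat base change argument.

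\begin{Example}
Let $A=(1\ \ 2)$. Consider the matrix whose rows are the nine $0/1$ vectors of length six with one $1$ in the first half and two $1$'s in the second half. The rows $(1,0,0\mid1,1,0)$ and $(0,1,0\mid1,1,0)$ force $w_1=w_2$ on every kernel vector $\wb$, and in the same way $\wb$ is constant on each half. So the kernel is spanned by $(2,2,2\mid-1,-1,-1)$, and $I_A=(x_1^2-x_2)$ turns into $(y_{11}^2y_{12}^2y_{13}^2-y_{21}y_{22}y_{23})$.
\end{Example}

For $N\ge1$, put $S=K[x_1,\dots,x_n]$ and $T=K[y_{jk}:1\le j\le n,\ 1\le k\le N]$. Define $K$-algebra maps $\varphi\colon S\to T$ and $\psi\colon T\to S$ by
\[
\varphi(x_j)=y_{j1}\cdots y_{jN},\qquad \psi(y_{j1})=x_j,\qquad \psi(y_{jk})=1\ \text{ for } k>1.
\]
Then $\psi\varphi$ is the identity of $S$. We grade $S$ by $\ZZ^n/\Ker_\ZZ(A)$, which is the usual $A$-grading, and we grade the polynomial ring of a hypergraph in the same way.

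\begin{Theorem}\label{polar}
If $I_A$ is positively graded, then there are an integer $N$ and a hypergraph $\MH$, with edges indexed by the variables of $T$, such that:
\begin{enumerate}
\item $\varphi$ maps the Graver basis, the circuits, the indispensable binomials, the set of minimal Markov bases and the set of reduced Gr\"obner bases of $I_A$ bijectively onto those of $I_\MH$;
\item applied to the matrices of the differentials, $\varphi$ turns the minimal graded free resolution of $S/I_A$ into that of $T/I_\MH$, and $\psi$ does the reverse.
\end{enumerate}
\end{Theorem}

\begin{proof}
Gordan's theorem \cite[Section 7.8]{Sch} says that if a rational matrix has no nonzero nonnegative rational kernel vector, then its rational row space contains a vector with all coordinates positive. Append an integral such vector to $A$ as a row, and add a large multiple of it to every other row. The kernel is unchanged, so we may assume that $0<a_{ij}<N$ for all $i,j$ and some integer $N$.

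Divide the coordinates of $\ZZ^{nN}$ into $n$ blocks of size $N$, and define $R\colon\ZZ^n\to\ZZ^{nN}$ by $R(\ub)_{jk}=u_j$. Let $M$ be the matrix whose rows are all the $0/1$ vectors whose $n$ block sums form a row of $A$. Since $0<a_{ij}<N$, for any two distinct positions some row of $M$ has a $1$ in the first and a $0$ in the second. So the columns of $M$ are nonzero and distinct, and $M$ is the incidence matrix of a hypergraph $\MH$. If the two positions lie in the same block, exchanging these two entries gives another row of $M$. Hence every element of $\Ker_\ZZ(M)$ is constant on blocks, that is, of the form $R(\ub)$. The coordinates of $MR(\ub)$ are those of $A\ub$, up to repetition. Therefore
\[
\Ker_\ZZ(\MH)=R(\Ker_\ZZ(A)).
\]

The map $R$ only repeats coordinates, so it matches the Graver bases and the circuits. Moreover $\varphi(f_\ub)=f_{R(\ub)}$ and $\psi(f_{R(\ub)})=f_\ub$, which gives $\varphi(I_A)T=I_\MH$ and $\psi(I_\MH)=I_A$. Applying $\varphi$ or $\psi$ to a set of generators, we see that $\MM$ is a Markov basis of $A$ if and only if $R(\MM)$ is a Markov basis of $\MH$. This matches the minimal Markov bases and the indispensable binomials.

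A monomial order on $T$ pulls back along $\varphi$ to a monomial order on $S$. Every monomial order on $S$ arises in this way: compare monomials of $T$ by their images under $\psi$, and break ties lexicographically. For such a pair of orders $\varphi$ preserves leading terms, so Lemma~\ref{graver}, applied to both ideals, gives $\ini(I_\MH)=\varphi(\ini(I_A))T$. Since $\varphi$ preserves and reflects divisibility of monomials, it takes the reduced Gr\"obner basis of $I_A$ to that of $I_\MH$. As $\varphi$ is injective, (1) follows.

Every monomial of $T$ can be written uniquely as $\varphi(x^\pb)y^\qb$ with $\min_k q_{jk}=0$ for all $j$. Thus $\varphi$ makes $T$ a free $S$-module. If $F_\bullet$ is the minimal graded free resolution of $S/I_A$, then $F_\bullet\otimes_ST$ is therefore a free resolution of $T/\varphi(I_A)T=T/I_\MH$. It is graded, with degrees transported by the injection $\ZZ^n/\Ker_\ZZ(A)\to\ZZ^{nN}/\Ker_\ZZ(\MH)$ induced by $R$. It is minimal because $\varphi$ preserves constant terms. Applying $\psi$ to its matrices returns $F_\bullet$, which proves (2).
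\end{proof}

\begin{Remark}
By (2), the graded Betti numbers of $I_A$ and $I_\MH$ agree under the above injection of degrees. The two ideals also have the same height, namely the rank of the kernel. Hence $S/I_A$ and $T/I_\MH$ have the same projective dimension, and one is Cohen--Macaulay or Gorenstein exactly when the other is. This recovers the homological consequences listed in \cite[Remark 4.3]{PTV2}.
\end{Remark}

\begin{Remark}
The matrix $M$ has many redundant rows. Keeping only a maximal linearly independent set of them changes neither the kernel nor the ideal, and leaves a hypergraph with $nN$ edges and at most $nN$ vertices.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{CKM} O. Clarke, D. Kosta and A. Milner, \emph{Distance reduction in bouquet decompositions and toric ideals of graphs}, preprint (2026), arXiv:2605.13662.

\bibitem{DO1} J. A. De Loera and S. Onn, \emph{All linear and integer programs are slim 3-way transportation programs}, SIAM J. Optim. \textbf{17} (2006), 806--821.

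\bibitem{DO2} J. A. De Loera and S. Onn, \emph{Markov bases of three-way tables are arbitrarily complicated}, J. Symbolic Comput. \textbf{41} (2006), 173--181.

\bibitem{GP} E. Gross and S. Petrovi\'c, \emph{Combinatorial degree bound for toric ideals of hypergraphs}, Internat. J. Algebra Comput. \textbf{23} (2013), 1503--1520, arXiv:1206.2512.

\bibitem{KTV} D. Kosta, A. Thoma and M. Vladoiu, \emph{On the strongly robustness property of toric ideals}, arXiv:2206.03121.

\bibitem{PTV1} S. Petrovi\'c, A. Thoma and M. Vladoiu, \emph{Bouquet algebra of toric ideals}, J. Algebra \textbf{512} (2018), 493--525, arXiv:1507.02740.

\bibitem{PTV2} S. Petrovi\'c, A. Thoma and M. Vladoiu, \emph{Hypergraph encodings of arbitrary toric ideals}, J. Combin. Theory Ser. A \textbf{166} (2019), 11--41, arXiv:1711.04354. Numbering refers to the arXiv version.

\bibitem{RTT} E. Reyes, Ch. Tatakis and A. Thoma, \emph{Minimal generators of toric ideals of graphs}, Adv. in Appl. Math. \textbf{48} (2012), 64--78.

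\bibitem{Sch} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, Chichester, 1986.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, American Mathematical Society, Providence, RI, 1996.

\end{thebibliography}

\end{document}
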